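\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage{bm}

\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\renewcommand{\S}{\mathcal S}
\newcommand{\fe}{f_{\bm{\e}}}
\newcommand{\p}{\mathbf p}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\diam}{diam}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Golden gaskets by induction]{Golden Gaskets by induction: \\
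  a short proof of total self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\S_\la$ be the attractor of three homotheties of ratio $\la$
  centred at the vertices of a triangle. Broomhead, Montaldi and
  Sidorov proved that $\S_\la$ is totally self-similar when $\la$ is a
  multinacci number. Their proof depends on a separation theorem of
  Erd\H os, Jo\'o and Jo\'o. We obtain the result from an induction of
  a few lines, which uses only the fact that each of the three
  first-level overlaps is itself an image of the triangle.

  We also give short proofs of the two theorems that accompany it: the
  formula for the dimension of these attractors, and the converse
  statement that no other $\la\in(1/2,2/3)$ gives total
  self-similarity. All three proofs extend to simplices of any
  dimension.
\end{abstract}

\maketitle

\section*{Introduction and Summary}

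When the pieces of a self-similar set overlap, a hole in one piece is
liable to be covered by another. The \emph{golden gaskets} of
Broomhead, Montaldi and Sidorov \cite{BMS} are planar examples in which
the overlaps are substantial and yet this never happens. The purpose of
this note is to give an elementary reason why.

Let $\De$ be a closed triangle with vertices $\p_0,\p_1,\p_2$, and let
$\S_\la$ be the invariant set of the iterated function system (IFS)
\[
f_i(\x)=\la\x+(1-\la)\p_i,\qquad i=0,1,2.
\]
The value $\la=1/2$ gives the Sierpi\'nski sieve, and $\la\ge2/3$ gives
all of $\De$. Between these values there are both overlaps and holes.
One calls $\S_\la$ \emph{totally self-similar} if
$f(\De)\cap\S_\la=f(\S_\la)$ for every composition $f$ of the $f_i$.
For $m\ge2$, the \emph{multinacci number} $\om_m\in(1/2,2/3)$ is the
positive number with
\[
\om_m+\om_m^2+\dots+\om_m^m=1.
\]

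The main theorem of \cite{BMS} says that $\S_{\om_m}$ is totally
self-similar for every $m\ge2$. It is Theorem~3.3 there (we use the
numbering of the 2003 preprint) and Theorem~\ref{thm:main} below. The
original proof writes down inequalities for all the images of $\De$ and
of its central hole, at every level. It then shows that certain systems
of these inequalities are inconsistent, using the theorem of Erd\H os,
Jo\'o and Jo\'o \cite{EJJ} on the least non-zero modulus of a
polynomial in $\om_m^{-1}$ with coefficients $0,\pm1$. Finally, the
resulting information on holes is converted into total self-similarity.

Our proof needs none of these steps. Its only ingredient is the
identity
\[
f_i(\De)\cap f_j(\De)=f_if_j^m(\De)=f_jf_i^m(\De),\qquad i\ne j.
\]
This identity is due to the authors of \cite{BMS}, who name it as the
cause of the phenomenon. They use it to compute areas, but not in their
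proof of total self-similarity. Our observation is that it suffices by
itself. Assume that every $f_i$ can be cancelled up to a given level of
the construction. Then at the next level one can cancel $f_i^m$ from
one description of a point in the overlap, and pass to the other
description.

The note is arranged as follows. Section~\ref{sec:IFS} fixes the
notation and checks the identity above, and Section~\ref{sec:gg}
contains the induction. \emph{These two sections are the entire proof
of the main theorem.} In Section~\ref{sec:dims} we find the dimension
of $\S_{\om_m}$ from a linear recurrence for areas. This replaces the
decomposition into trapezia and hexagons, and the theory of infinite
IFSs \cite{MU}, used in the appendix of \cite{BMS}. In
Section~\ref{sec:converse} we prove the converse by translating the
central hole. One argument covers all $\la\in(1/2,2/3)$, whereas
\cite{BMS} treats three ranges separately and uses greedy expansions.
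Section~\ref{sec:higher} deals with simplices, and
Section~\ref{sec:final} collects some remarks.

We are not aware of a proof of the main theorem other than the original
one. The closest later work is by Dajani, Kong and Yao \cite{DKY}. They
give several reformulations of total self-similarity in terms of holes,
and verify one of them for a family of IFSs on the line, again by a
separation estimate at all levels. An overlap identity like the one
above is taken as a hypothesis in \cite{DJKLX}, where codings and
dimensions are studied on the line. Ngai and Wang \cite{NW} give a
general algorithm for the dimension of overlapping self-similar sets of
finite type. None of these results is used here. Apart from the basic
properties of invariant sets and of dimension, we quote only the
classical dimension formula for an IFS with disjoint pieces, and only
for the dimension theorems.

\section{The iterated function system}
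\label{sec:IFS}

All our statements are invariant under affine changes of coordinates.
We may therefore take $\p_0,\p_1,\p_2$ to be the standard basis of
$\BR^3$ and work in the plane $x_0+x_1+x_2=1$. Then $\De$ is the part
of this plane where all three coordinates are non-negative, and
\begin{equation}\label{eq:pieces}
f_i(\De)=\{\x\in\De : x_i\ge1-\la\}.
\end{equation}

Let $\Si=\{0,1,2\}$. For a word $\bm\e=(\e_0,\dots,\e_{n-1})\in\Si^n$
write $\fe=f_{\e_0}\cdots f_{\e_{n-1}}$, and put
\[
\De_n=\bigcup_{\bm\e\in\Si^n}\fe(\De)\quad(n\ge1),\qquad
\De_n=\De\quad(n\le0).
\]
The sets $\De_n$ decrease, and their intersection is $\S_\la$. It is
immediate from the definition that
\begin{equation}\label{eq:levels}
\De_n=\bigcup_{i\in\Si}f_i(\De_{n-1})\quad(n\ge1),\qquad
f_i(\De_{n-1})\subset\De_n\quad(n\in\BZ).
\end{equation}

\begin{Def}[\cite{BMS}]
The set $\S_\la$ is \emph{totally self-similar} if
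$\fe(\De)\cap\S_\la=\fe(\S_\la)$ for all finite words $\bm\e$.
\end{Def}

Since $f_j^k(\x)=\la^k\x+(1-\la^k)\p_j$, we have
\begin{equation}\label{eq:word}
f_if_j^k(\x)=\la^{k+1}\x+(1-\la)\p_i+(\la-\la^{k+1})\p_j .
\end{equation}
Multiplying $\la+\dots+\la^m=1$ by $1-\la$, we see that for
$\la\in(0,1)$,
\begin{equation}\label{eq:multi}
\la=\om_m\iff\la^{m+1}=2\la-1.
\end{equation}

\begin{lemma}\label{lem:overlap}
Let $\la=\om_m$ and $i\ne j$. Then $f_if_j^m=f_jf_i^m$, and this map
takes $\De$ onto $f_i(\De)\cap f_j(\De)$.
\end{lemma}

\begin{proof}
By (\ref{eq:word}) and (\ref{eq:multi}), both maps are
$\x\mapsto(2\la-1)\x+(1-\la)(\p_i+\p_j)$. The image of $\De$ is
$\{\x\in\De: x_i\ge1-\la,\ x_j\ge1-\la\}$, and (\ref{eq:pieces})
completes the proof.
\end{proof}

\section{Golden Gaskets}
\label{sec:gg}

In this section and the next we fix $m\ge2$ and take $\la=\om:=\om_m$.
Everything follows from a cancellation property.

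\begin{prop}\label{prop:cancel}
Let $n\in\BZ$, $i\in\Si$ and $\x\in\De$. If $f_i(\x)\in\De_n$, then
$\x\in\De_{n-1}$.
\end{prop}

\begin{proof}
There is nothing to prove for $n\le1$. Let $n\ge2$, and assume the
statement for all smaller $n$ (and all $i$ and $\x$). By
(\ref{eq:levels}), $f_i(\x)=f_j(\y)$ for some $j\in\Si$ and
$\y\in\De_{n-1}$. If $j=i$, then $\x=\y$ and we are done. Otherwise, by
Lemma~\ref{lem:overlap}, this point equals $f_if_j^m(\z)=f_jf_i^m(\z)$
for some $\z\in\De$, so that
\[
\x=f_j^m(\z),\qquad \y=f_i^m(\z).
\]
Applying the induction hypothesis $m$ times to
$f_i^m(\z)\in\De_{n-1}$ gives $\z\in\De_{n-1-m}$. Hence
$\x=f_j^m(\z)\in\De_{n-1}$, by (\ref{eq:levels}).
\end{proof}

\begin{thm}\label{thm:main}
For every $m\ge2$ the set $\S_{\om_m}$ is totally self-similar.
\end{thm}

\begin{proof}
Let $\bm\e\in\Si^k$. For every $n\in\BZ$ we have
\begin{equation}\label{eq:finite}
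\fe(\De)\cap\De_n=\fe(\De_{n-k}).
\end{equation}
Indeed, ``$\subset$'' is Proposition~\ref{prop:cancel} applied $k$
times, and ``$\supset$'' follows from (\ref{eq:levels}). As $\fe$ is
injective, intersecting over $n$ gives
$\fe(\De)\cap\S_\om=\fe(\S_\om)$.
\end{proof}

\section{Dimensions}
\label{sec:dims}

In \cite[Section~4]{BMS}, inclusion--exclusion is applied to $\S_\om$
itself. This suggests the value of the dimension, but does not prove
it, since the relevant Hausdorff measure might be zero or infinite. We
apply the same idea to the polygonal sets $\De_n$, where the difficulty
does not arise. (A similar recurrence, for the number of holes, is
stated without proof in \cite[Remark~4.6]{BMS}.)

Let $v_n$ be the area of $\De_n$, normalized so that $v_n=1$ for
$n\le0$.

\begin{lemma}\label{lem:rec}
For $n\ge1$ we have $v_n=3\om^2v_{n-1}-3\om^{2(m+1)}v_{n-m-1}$.
\end{lemma}

\begin{proof}
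By (\ref{eq:levels}) and (\ref{eq:finite}), $\De_n$ is the union of the
three sets $f_i(\De_{n-1})=f_i(\De)\cap\De_n$. They have no common
point, by (\ref{eq:pieces}) and the inequality $3(1-\om)>1$. By
Lemma~\ref{lem:overlap} and (\ref{eq:finite}), two of them meet in
$f_if_j^m(\De)\cap\De_n=f_if_j^m(\De_{n-m-1})$. Now apply
inclusion--exclusion.
\end{proof}

The polynomial $q(t)=3t^{m+1}-3t+1$ is strictly convex for $t>0$. We
have $q(\om)=3\om-2<0$ by (\ref{eq:multi}). We also have
$q(\om^2)=1-v_1>0$ by Lemma~\ref{lem:rec}, since the closed set $\De_1$
misses the centre of $\De$. So $q$ has two positive roots, and the
smaller one, $\tau=\tau_m$, satisfies
\begin{equation}\label{eq:tau}
\tau>\om^2,\qquad q'(\tau)<0.
\end{equation}
Below, $\asymp$ means that the ratio of the two sides lies between
positive constants independent of $n\ge0$.

\begin{lemma}\label{lem:growth}
We have $v_n\asymp(\om^2/\tau)^n$. In particular, $\S_\om$ has zero
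area.
\end{lemma}

\begin{proof}
Put $b_n=(\tau/\om^2)^nv_n$ and $\ga=3\tau^{m+1}$. Then $3\tau=1+\ga$
and $m\ga-1=\tau q'(\tau)<0$. Lemma~\ref{lem:rec} becomes
$b_n-b_{n-1}=\ga(b_{n-1}-b_{n-m-1})$ for $n\ge1$. Hence there is a
constant $c$ with
\[
b_n=c+\ga(b_{n-1}+\dots+b_{n-m}),\qquad n\ge0.
\]
Now $b_0=1$, and $0<b_n<1$ for $n<0$ by (\ref{eq:tau}). Taking $n=0$
gives $1-m\ga\le c\le1$. By induction,
$1-m\ga\le b_n\le(1-m\ga)^{-1}$ for all $n\ge0$.
\end{proof}

We recall the Moran--Hutchinson formula \cite{Hut}: if $N$ similitudes
of ratio $r<1$ map a non-empty compact set into itself with pairwise
disjoint images, then their invariant set has Hausdorff dimension
$\log N/\log(1/r)$. The way we use it is standard; compare \cite{Falc}.

\begin{thm}\label{thm:dim}
Let $\tau_m$ be the smaller positive root of $3t^{m+1}-3t+1$. Then
\[
\dim_H(\S_{\om_m})=\dim_B(\S_{\om_m})=\frac{\log\tau_m}{\log\om_m}.
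\]
\end{thm}

\begin{proof}
Among the triangles $\fe(\De)$, $\bm\e\in\Si^n$, choose a maximal
pairwise disjoint family, and let $N_n$ be its cardinality. Every
triangle of level $n$ meets a chosen one, so $\De_n$ is covered by
$N_n$ discs of radius $2\om^n\diam\De$. Comparing areas gives
$v_n\asymp N_n\om^{2n}$, whence $N_n\asymp\tau^{-n}$ by
Lemma~\ref{lem:growth}.

The discs cover $\S_\om$, so its upper box dimension is at most
$s=\log\tau/\log\om$. On the other hand, the invariant set of the $N_n$
chosen maps lies in $\S_\om$. Its Hausdorff dimension is
$\log N_n/\log\om^{-n}$, which tends to $s$. Thus
$\dim_H(\S_\om)\ge s$. As the Hausdorff dimension never exceeds the
lower box dimension, the theorem follows.
\end{proof}

\begin{rmk}
This is \cite[Theorem~4.4]{BMS}. The statement there refers to the
largest root, but the appendix and the table of values in that paper
use the smaller positive root, as we do.
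\end{rmk}

\section{The converse}
\label{sec:converse}

Now let $\la\in(1/2,2/3)$ be arbitrary. The \emph{central hole} is the
non-empty open triangle
\[
H_0=\{\x : x_i<1-\la\ \text{for all}\ i\}.
\]
Each coordinate ranges over $(2\la-1,1-\la)$ on $H_0$. In particular
$H_0\subset\De$, and so $H_0=\De\setminus\De_1$. We first check that
there is no other hole as large as this one. Part~(a) below is also in
\cite[Proposition~2.9]{BMS}.

\begin{lemma}\label{lem:largest}
\textup{(a)} $\partial\De\subset\S_\la$.

\textup{(b)} If $U\subset\De\setminus\S_\la$ is connected and
$\diam U\ge\diam H_0$, then $U\subset H_0$.
\end{lemma}

\begin{proof}
(a) Since $\la\ge1/2$, the edge $E=[\p_i,\p_j]$ equals
$f_i(E)\cup f_j(E)$. By induction, $E\subset\De_n$ for all $n$.

(b) Let $U$ be a counterexample. Then $U$ meets some $f_i(\De)$, but
avoids its boundary $f_i(\partial\De)\subset\S_\la$. So
$U\subset f_i(\De)$. Since $f_i(\S_\la)\subset\S_\la$, the set
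$f_i^{-1}(U)$ is a connected subset of $\De\setminus\S_\la$. Its
diameter is $\la^{-1}\diam U>\diam H_0$, so it is again a
counterexample. Iterating, we get subsets of $\De$ of arbitrarily large
diameter, which is absurd.
\end{proof}

The next theorem is \cite[Theorem~5.3]{BMS}. To prove it, we compare
the two maps in Lemma~\ref{lem:overlap} when they fail to coincide. The
analogous pair of words is used on the line in
\cite[proof of Theorem~1]{DKY}.

\begin{thm}\label{thm:converse}
Let $\la\in(1/2,2/3)$. If $\S_\la$ is totally self-similar, then $\la$
is a multinacci number.
\end{thm}

\begin{proof}
As $0<2\la-1<\la^2$, there is a $k\ge1$ with
$\la^{k+2}<2\la-1\le\la^{k+1}$. Put
\[
\de=1-\frac{2\la-1}{\la^{k+1}}\in[0,1-\la),\qquad
\bv=\de(\p_0-\p_1).
\]
By (\ref{eq:word}),
\[
f_0f_1^k(\x)=f_1f_0^k(\x+\bv)\quad\text{for all }\x.
\]
If $\x\in\De$ and $\x+\bv\in\S_\la$, then this point lies in
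$f_0f_1^k(\De)\cap\S_\la=f_0f_1^k(\S_\la)$, so $\x\in\S_\la$.
Consequently $H_0+\bv$ is disjoint from $\S_\la$.

Since $\de<1-\la$, some $\x\in H_0$ has $x_1\ge\de$, and then
$\x+\bv\in\De$. Thus the connected set $H_0+\bv$ meets $\De$. It avoids
$\partial\De$ by Lemma~\ref{lem:largest}(a), so it lies in
$\De\setminus\S_\la$. By Lemma~\ref{lem:largest}(b),
$H_0+\bv\subset H_0$, which forces $\bv=0$. Hence $\la^{k+1}=2\la-1$.
It follows that $k\ge2$, and $\la=\om_k$ by (\ref{eq:multi}).
\end{proof}

\section{Higher-dimensional analogues}
\label{sec:higher}

Let $d\ge2$, let $\De$ be the simplex spanned by the standard basis
$\p_0,\dots,\p_d$ of $\BR^{d+1}$, and let $\Si=\{0,\dots,d\}$. Define
$f_i$, $\De_n$ and $\S_\la$ as before. The ``if'' part of the next
theorem and the dimension formula are left as exercises in
\cite[Section~6]{BMS}. The ``only if'' part is not stated there for
$d\ge3$.

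\begin{thm}
Let $1/2<\la<d/(d+1)$. Then $\S_\la$ is totally self-similar if and
only if $\la=\om_m$ for some $m\ge2$. In that case
$\dim_H(\S_\la)=\dim_B(\S_\la)=\log\tau/\log\om_m$, where $\tau$ is the
smaller positive root of
\[
q(t)=\tbinom{d+1}{2}t^{m+1}-(d+1)t+1.
\]
\end{thm}

\begin{proof}
Let $\la=\om=\om_m$. Lemma~\ref{lem:overlap} and Section~\ref{sec:gg}
apply word for word. No point lies in three of the $f_i(\De)$, so the
normalized volumes of the $\De_n$ satisfy
\[
v_n=(d+1)\om^dv_{n-1}-\tbinom{d+1}{2}\om^{d(m+1)}v_{n-m-1},
\qquad n\ge1.
\]
Again $q(\om^d)=1-v_1>0$. For $t_0=\frac{3}{2(d+1)}$ we have
$\om^d<(2/3)^d<t_0<1$ and
\[
q(t_0)\le\tbinom{d+1}{2}t_0^3-\frac12=\frac{27d}{16(d+1)^2}-\frac12<0.
\]
Hence $\tau$ exists, $\tau>\om^d$ and $q'(\tau)<0$. The proofs of
Lemma~\ref{lem:growth} and Theorem~\ref{thm:dim} now go through, with
$\om^d$ in place of $\om^2$, balls in place of discs, and
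$\ga=\binom{d+1}{2}\tau^{m+1}=(d+1)\tau-1$.

Conversely, let $\S_\la$ be totally self-similar, and let $F$ be a face
of $\De$. For $\x\in\De$, the point $\fe(\x)$ lies in $F$ exactly when
$\x\in F$ and all letters of $\bm\e$ index vertices of $F$. So
$\S_\la\cap F$ is the invariant set of the corresponding IFS on $F$.
For such words $\fe(F)\cap\S_\la=\fe(F)\cap\fe(\S_\la)=
\fe(F\cap\S_\la)$, so this invariant set is totally self-similar too.
Passing to a face, we may thus assume that
\[
\frac{d-1}{d}\le\la<\frac{d}{d+1},\qquad d\ge2.
\]
Every point of a facet $E$ then has a coordinate $x_i\ge1/d\ge1-\la$.
So $E$ is the union of the $f_i(E)$ with $\p_i\in E$, and
$\partial\De\subset\S_\la$ as before. The set $H_0$, defined as in
Section~\ref{sec:converse}, is a non-empty open simplex on which each
coordinate ranges over $(1-d(1-\la),1-\la)$. In particular
$H_0\subset\De$. The proofs of Lemma~\ref{lem:largest}(b) and
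Theorem~\ref{thm:converse} now apply unchanged.
\end{proof}

\section{Final remarks}
\label{sec:final}

\noindent\textbf{(1)} Section~\ref{sec:gg} makes no use of geometry.
Let $f_i$ be finitely many injective contractions of a non-empty
compact metric space $X$ into itself. Suppose that whenever
$f_i(\x)=f_j(\y)$ with $i\ne j$, there are $\z\in X$ and words
$\bm\e,\bm\e'$ of equal length with $\x=\fe(\z)$ and
$\y=f_{\bm\e'}(\z)$. Then the same induction shows that the invariant
set $\S$ satisfies $f(X)\cap\S=f(\S)$ for every composition $f$ of the
$f_i$.

For example, take $X=[0,1]$ and $g_c(x)=(x+c)/3$ for $c\in\{0,a,2\}$,
where $a=1-3^{-m}$ and $m\ge1$. The only overlap is $[a/3,1/3]$, which
is the image of $X$ under $g_0g_2^m=g_ag_0^m$. This gives the ``if''
part of \cite[Theorem~1]{DKY}.

\smallskip
\noindent\textbf{(2)} Identities of the form (\ref{eq:finite}) appear
in both \cite{BMS} and \cite{DKY}, as the last step after the holes
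have been analysed. The difference here is that (\ref{eq:finite}), for
one-letter words, serves as its own induction hypothesis. This pattern
is familiar in algebra: it resembles Garside's proof of cancellation in
the positive braid monoid \cite{Gar}, with $f_if_j^m=f_jf_i^m$ playing
the part of the braid relations.

\end{document}
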